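\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\FKC}{\textsc{Fair $k$-Center}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}

\title{The Approximation Threshold of\\ Essentially Fair $k$-Center Is Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair $k$-center, colored points of a metric space are to be partitioned into $k$~clusters of small radius, each containing the colors in prescribed proportions. If the proportions may be missed by a rounding error, then a $3$-approximation has been known since 2018, whereas the best lower bound has been the factor~$2$ of ordinary $k$-center.

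We close this gap by showing that every factor below~$3$ is NP-hard. This holds for a sufficiently large constant number of colors, even if the algorithm may open a given constant multiple of $k$~centers and may miss the proportions by $n^{1-\varepsilon}$~points per cluster. The constant multiple cannot be replaced by one that is logarithmic in the number~$c$ of colors: with $(\ln c+4)k$ centers, factor~$2$ is achievable in polynomial time.
\end{abstract}

\section{Introduction}
Many tasks in planning and data analysis ask for groups that are both compact and representative. A standard model for them is \FKC, which goes back to Chierichetti et al.~\cite{CKLV17}. Its input is a set of colored points in a metric space. One has to choose $k$~of the points as centers and to assign every point to a center so that each color makes up a prescribed share of each cluster. The largest distance between a point and its center is to be minimized.

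The problem is studied in two versions. In the \emph{exact} version, the shares have to be met precisely. In the \emph{essentially fair} version, they have to be met up to rounding. The latter admits a $3$-approximation~\cite{BGK19,AEKM19}. Without colors, the best possible factor is~$2$~\cite{Gon85,HS85,HN79}. We ask whether the step from~$2$ to~$3$ is necessary, and we show that it is.

\subsection{Two application scenarios}
The first scenario, taken from Bercea et al.~\cite{BGK19}, is \emph{school assignment}. Children are points, demographic groups are colors, and schools are centers. Every school should mirror the population of the city, and no child should have a long way to school. A deviation by one or two children per school does no harm, which leads to the essentially fair version.

The second scenario, taken from Ahmadian et al.~\cite{AEKM19}, is the \emph{grouping of news articles}. The color of an article is its source, and no source should supply more than an $\alpha$-fraction of any group. This special case, which has upper bounds only, is called \emph{$\alpha$-capped $k$-center}.

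\subsection{Related work}
For two colors, Chierichetti et al.~\cite{CKLV17} obtained factor~$3$ for the ratio $1:1$ and factor~$4$ for ratios $1:t$. For any number of colors and exact preservation of the global proportions, R\"osner and Schmidt~\cite{RS18} obtained factor~$14$. Bercea et al.~\cite{BGK19} improved this to~$5$ and gave an essentially fair $3$-approximation. Ahmadian et al.~\cite{AEKM19} obtained factor~$3$ with additive violation~$2$ for $\alpha$-capped $k$-center. Bera et al.~\cite{BCFN19} and Harb and Lam~\cite{HL20} gave further algorithms for relaxed fairness constraints. B\"ohm et al.~\cite{BFLS20} showed that, for equally frequent colors, one can efficiently find $k$~centers that admit an exactly fair assignment within three times the optimal radius. Recent papers~\cite{AFH26,KRS26} still quote the factors of Bercea et al.

To our knowledge, no lower bound above~$2$ was known for essential fairness or for exact preservation of proportions. Hardness of factors below~$3$ is known for three neighboring problems. The first is fair \emph{assignment} to given centers~\cite{BGK19,BFLS20}. There, the algorithm is not allowed to move a center, and dealing with this freedom is the main difficulty in our proof. The second is a problem that is also called fair $k$-center but restricts the colors of the \emph{centers} instead of those of the clusters~\cite{The26}. The third is fair $k$-\emph{means}, for which Cheng et al.~\cite{CMSD26} give a reduction from \textsc{Label Cover}.

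Our starting point is the work of van Bevern et al.~\cite{BBC15} on network-based vertex dissolution, where loads are moved between adjacent vertices of a graph until they are balanced. They show that this is a flow problem once the roles of the vertices are fixed. They prove that choosing the roles is hard by means of \emph{overflow gadgets}: for arithmetical reasons, the gadget of an element is left with a fixed surplus, and the surplus can only escape through a bottleneck into the gadget of a set containing the element. We carry this idea over to clustering, where the bottleneck has to survive a doubling of the radius.

\subsection{Remark on nomenclature}
Throughout, ``fair'' refers to the composition of the clusters. The set of centers is restricted only in its size, and every input point may become a center.

\subsection{Contributions and organization of this paper}
Section~\ref{sec:setting} defines the problem. Section~\ref{sec:relations} supplies two tools, a known rounding step based on flows and a gap version of \textsc{Hitting Set} with bounded degrees.

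Section~\ref{sec:hard} contains the main result (Theorem~\ref{thm:hard}). For every constant~$\rho$ and every sufficiently large constant number of colors, it is NP-hard to beat factor~$3$, even with $\rho k$~centers and additive violation~$n^{1-\varepsilon}$. Hence, the factor~$3$ is optimal for essentially fair $k$-center~\cite{BGK19}, for $\alpha$-capped $k$-center with additive violation~\cite{AEKM19}, and for the selection of centers~\cite{BFLS20}. For exact preservation of proportions, the lower bound rises from~$2$ to~$3$. The number of colors that we need is very large, and we do not settle the case of two colors.

Section~\ref{sec:more} shows that factor~$2$ is achievable with $(\ln c+4)k$ centers for $c$~colors (Theorem~\ref{thm:alg}). Thus, the number of colors in our main result has to grow with~$\rho$.

\section{Formal setting}\label{sec:setting}
We write $[j]:=\{1,\dots,j\}$. The unit vectors of~$\mathbb{R}^c$ are $e_1,\dots,e_c$, and $\one$ is their sum.

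\subsection{Hypergraphs}
A \emph{hitting set} of a hypergraph~$H$ is a vertex set that meets every edge, and $\tau(H)$ is the minimum size of a hitting set. We call~$H$ \emph{$D$-bounded} if it has at least one edge, every edge has between $1$ and~$D$ vertices, and every vertex lies in at most $D$~edges.

\subsection{Fair clusterings}
Let $(P,d)$ be a metric space with $n$~points, partitioned into color classes $P_1,\dots,P_c$. For a vector $x\in\mathbb{R}_{\ge0}^P$ and a set $S\subseteq P$, let $x(S):=\sum_{p\in S}x(p)$.

\begin{definition}[Clustering]
A \emph{fractional clustering} consists of a set $C\subseteq P$ of \emph{centers} and vectors $x_u\in\mathbb{R}_{\ge0}^P$, $u\in C$, with $\sum_{u\in C}x_u(p)=1$ for all $p\in P$. Its \emph{radius} is the largest distance $d(u,p)$ with $x_u(p)>0$. It is a \emph{clustering} if all values $x_u(p)$ are $0$ or~$1$.
\end{definition}

\begin{definition}[Fairness]
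Let rational bounds $0\le\beta_h\le\alpha_h\le1$ be given for each $h\in[c]$. A vector~$x$ has \emph{violation at most~$\Delta$} if
\[
 \beta_h\,x(P)-\Delta\;\le\;x(P_h)\;\le\;\alpha_h\,x(P)+\Delta\qquad\text{for all }h\in[c].
\]
It is \emph{fair} if this holds for $\Delta=0$. A $0/1$-vector~$x$ is \emph{essentially fair} if there is a fair vector~$x'$ such that each of the numbers $x(P),x(P_1),\dots,x(P_c)$ is the floor or the ceiling of the corresponding number for~$x'$. A (fractional) clustering has one of these properties if all its vectors~$x_u$ have it.
\end{definition}

\noindent Non-negative combinations of fair vectors are fair, and essentially fair vectors have violation at most~$2$. A \emph{proportion vector} is a vector $\pi\in\mathbb{Q}_{>0}^c$ whose entries sum to~$1$. We say \emph{$\pi$-balanced} for ``fair with respect to $\alpha=\beta=\pi$''.

\begin{quote}
\FKC\\
\emph{Input:} A colored metric space, bounds $\alpha$ and $\beta$, and an integer $k\ge1$.\\
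\emph{Task:} Find a fair clustering with at most $k$~centers and minimum radius.
\end{quote}

\noindent We assume that a fair clustering exists and denote the minimum radius by~$\OPT$. As in~\cite{BGK19,AEKM19}, a center need not belong to its own cluster. Our hardness results also hold if this is required.

\section{Relations to established models}\label{sec:relations}
Assigning points to known centers is related to network flows (Section~\ref{sec:flows}). Choosing the centers is related to hitting sets (Section~\ref{sec:hitting}).

\subsection{Flow networks}\label{sec:flows}
The following rounding step is due to Bercea et al.~\cite{BGK19} and Ahmadian et al.~\cite{AEKM19}.

\begin{lemma}\label{lem:round}
A fair fractional clustering can be turned in polynomial time into an essentially fair clustering with the same centers and no larger radius.
\end{lemma}

\begin{proof}
Every point $p\in P_h$ supplies one unit of flow and has an arc to the node $(u,h)$ for each center~$u$ with $x_u(p)>0$. The node $(u,h)$ has an arc to a node for~$u$ with bounds $\lfloor x_u(P_h)\rfloor$ and $\lceil x_u(P_h)\rceil$. The node for~$u$ has an arc to the sink with bounds $\lfloor x_u(P)\rfloor$ and $\lceil x_u(P)\rceil$. The fractional clustering defines a feasible flow. Since all bounds are integers, an integer feasible flow exists and can be found in polynomial time~\cite{AMO93}. It is the desired clustering.
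\end{proof}

\subsection{Hitting sets}\label{sec:hitting}
An instance of \textsc{Label Cover} consists of a bipartite graph $(U,W,E)$, label sets $\Sigma$ and~$\Sigma'$, and a map $\phi_e\colon\Sigma\to\Sigma'$ for each $e\in E$. A \emph{labeling}~$\sigma$ maps $U$ to~$\Sigma$ and $W$ to~$\Sigma'$. It \emph{satisfies} the edge $e=uw$ if $\phi_e(\sigma(u))=\sigma(w)$. We use the following standard consequence of the PCP theorem and the parallel repetition theorem, applied to formulas in which every variable occurs five times.

\begin{lemma}[\cite{ALMSS98,Raz98,Fei98}]\label{lem:lc}
For every $\delta>0$, there are a constant~$K$ and a polynomial-time map from \textsc{3-Sat} formulas to \textsc{Label Cover} instances with the following properties. Both label sets have size at most~$K$, all degrees are at most~$K$, and all vertices of~$U$ have the same positive degree. If the formula is satisfiable, then some labeling satisfies all edges. Otherwise, no labeling satisfies more than a $\delta$-fraction of the edges.
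\end{lemma}

\noindent The gap in the next lemma is known from Dinur et al.~\cite{DGKR05}. Since we also need bounded degrees, we include a proof. It is a simple form of their long-code construction, which suffices because we do not optimize the size of the edges.

\begin{lemma}\label{lem:hs}
For every $\eta\in(0,1/2]$, there are an integer $D(\eta)$ and a polynomial-time map from \textsc{3-Sat} formulas to $D(\eta)$-bounded hypergraphs~$H$ such that $\tau(H)\le\eta\,|V(H)|$ if the formula is satisfiable, and $\tau(H)>(1-\eta)\,|V(H)|$ otherwise.
\end{lemma}

\begin{proof}
Let $q:=\lceil1/\eta\rceil$ and $\ell:=q\ln(2/\eta)$, and apply Lemma~\ref{lem:lc} with some $\delta<\eta/(2\ell^2)$. Let $\Omega:=[q]^\Sigma$. The vertex set of~$H$ is $U\times\Omega$. For a non-empty set $F\subseteq\Omega$, define the list
\[
 L(F):=\{a\in\Sigma\mid\omega(a)\ne1\text{ for all }\omega\in F\}.
\]
For any two edges $e=uw$ and $e'=u'w$ at the same vertex $w\in W$ (possibly $e=e'$) and any two non-empty sets $F,F'\subseteq\Omega$ with $\phi_e(L(F))\cap\phi_{e'}(L(F'))=\emptyset$, make $(\{u\}\times F)\cup(\{u'\}\times F')$ an edge of~$H$. There is at least one edge, since $L(\Omega)=\emptyset$. Every edge has at most $2q^K$ vertices, and every vertex lies in at most $K^24^{q^K}$ edges. Thus, we can take $D(\eta):=K^24^{q^K}$.

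Suppose that $\sigma$ satisfies all edges. The set $\{(u,\omega)\mid\omega(\sigma(u))=1\}$ contains a $(1/q)$-fraction of the vertices. If it missed an edge as above, then $\sigma(u)\in L(F)$ and $\sigma(u')\in L(F')$. Then $\sigma(w)$ would lie in $\phi_e(L(F))\cap\phi_{e'}(L(F'))$, which is empty. Hence, it is a hitting set.

Conversely, suppose that $\tau(H)\le(1-\eta)|V(H)|$. Then some set~$I$ of at least $\eta|V(H)|$ vertices contains no edge. Let $F_u:=\{\omega\mid(u,\omega)\in I\}$, and call $u\in U$ \emph{good} if $|F_u|\ge\eta|\Omega|/2$. At least an $(\eta/2)$-fraction of~$U$ is good. For good~$u$, the inequality $|F_u|\le(1-1/q)^{|L(F_u)|}|\Omega|$ yields $|L(F_u)|\le\ell$. Since $I$ contains no edge,
\[
 \phi_e(L(F_u))\cap\phi_{e'}(L(F_{u'}))\ne\emptyset
\]
for all edges $e=uw$ and $e'=u'w$ with good $u$ and~$u'$. In particular, the lists of good vertices are non-empty.

Give each good~$u$ a uniformly random label from $L(F_u)$. For each $w\in W$ with a good neighbor, fix an edge $e'=u'w$ with good~$u'$, draw $a'$ uniformly from $L(F_{u'})$, and give~$w$ the label $\phi_{e'}(a')$. All draws are independent, and all other labels are arbitrary. Every edge at a good vertex is satisfied with probability at least $1/\ell^2$. Hence, some labeling satisfies a fraction of at least $\eta/(2\ell^2)>\delta$ of the edges, and the formula is satisfiable.
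\end{proof}

\section{Hardness of factors below three}\label{sec:hard}
We first explain the idea. Following van Bevern et al.~\cite{BBC15}, we represent an edge of a hypergraph by an overflow: a group of points, called an \emph{island}, contains too many points of one color. The overflow can leave only through \emph{ports}, each of which leads to a \emph{gate} that represents a vertex of the edge. At radius~$1$, the gates in use therefore form a hitting set. At radius~$2$, this argument breaks down in two ways.

First, an island may place its own center at a port. From there, it reaches both the island and the surroundings of the gate, so every island opens one gate for free. We counter this by storing many overflows, in different colors, on the same island. Then there are far fewer islands than gates.

Second, the gates are points and need centers next to them. At radius~$2$, such a center does the work of all adjacent gates. We counter this by making the domination of the gates a second hard instance of \textsc{Hitting Set}. If the formula is unsatisfiable, then a constant fraction of the gates has no center nearby, and this fraction contains all gates of some overflow.

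\subsection{The reduction}

\begin{theorem}\label{thm:hard}
For every integer $\rho\ge1$, there is an integer $c_0(\rho)$ such that for every $c\ge c_0(\rho)$ and every proportion vector $\pi\in\mathbb{Q}^c_{>0}$ there is a $\gamma>0$ with the following property. For every fixed $\varepsilon\in(0,1)$, given an integer~$k$ and a $c$-colored metric space with $n$~points and non-zero distances in $\{1,2,3\}$, it is NP-hard to distinguish between these two cases:
\begin{enumerate}
\item[(Y)] There is a $\pi$-balanced clustering with at most $k$~centers and radius~$1$.
\item[(N)] Every fractional clustering with at most $\rho k$ centers and radius less than~$3$ has a center~$u$ such that, for some colors $h^+\ne c$ and~$h^-$,
\begin{align*}
 x_u(P_{h^+})&>(\pi_{h^+}+\gamma)\,x_u(P)+n^{1-\varepsilon},\\
 x_u(P_{h^-})&<(\pi_{h^-}-\gamma)\,x_u(P)-n^{1-\varepsilon}.
\end{align*}
\end{enumerate}
\end{theorem}

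\begin{proof}
We reduce from \textsc{3-Sat}. With the function~$D$ from Lemma~\ref{lem:hs}, define the constants
\[
 \theta:=\frac1{60\rho},\qquad D_1:=D(\theta),\qquad m:=\frac{D_1}{\theta},\qquad D_2:=D(1/m^2),\qquad t:=mD_2,
\]
and let $c_0(\rho):=D_2^2+mD_2+3$.

\paragraph{Two hypergraphs.}
Apply Lemma~\ref{lem:hs} to the given formula twice, with $\eta=\theta$ and with $\eta=1/m^2$. This yields a $D_1$-bounded hypergraph $H_1=(A,\mathcal{E})$ and a $D_2$-bounded hypergraph $H_2=(V,\mathcal{X})$. Taking disjoint copies preserves the guarantees of the lemma. After simultaneously replacing $H_1$ by $60\rho|V|$ copies and $H_2$ by $60\rho|\mathcal{E}|$ copies, we have $|\mathcal{E}|=|V|$ and $\theta|A|\ge1$. Fix a bijection $v\mapsto A(v)$ from~$V$ to~$\mathcal{E}$. Since $H_1$ is $D_1$-bounded, $|V|\le D_1|A|$, that is,
\begin{equation}\label{eq:size}
 |V|/m\le\theta|A|.
\end{equation}
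We set $k:=\lfloor5\theta|A|\rfloor$.

Partition~$V$ arbitrarily into $\lceil|V|/m\rceil$ \emph{blocks} of size at most~$m$. For each edge $X\in\mathcal{X}$, choose a block $Q(X)$ that meets~$X$. Two edges $X\ne X'$ are \emph{in conflict} if they intersect or if $Q(X)=Q(X')$. An edge is in conflict with at most $D_2^2+mD_2\le c-3$ others. Hence, we can greedily choose colors $\chi(X)\in\{2,\dots,c-1\}$ so that conflicting edges get different colors.

\paragraph{The graph.}
We construct a graph~$G$ whose vertices are called \emph{sites} (see Figure~\ref{fig:sites}). Each site has a \emph{load} in $\mathbb{Z}_{\ge0}^c$, which says how many \emph{units} of each color it holds.
\begin{itemize}
\item There is one \emph{hub}.
\item Each $a\in A$ is an \emph{anchor}. It has load~$e_1$ and is adjacent to the hub.
\item For each $v\in V$ and $i\in[m]$, there is a \emph{gate} $g_{v,i}$. It has load~$e_1$ and is adjacent to all anchors in~$A(v)$.
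\item For each $v\in V$ and $i\in[m]$, there is a \emph{store} $s_{v,i}$. It has load $\one-e_1$ and is adjacent to $g_{v,i}$ and to the hub.
\item For each block~$Q$, there are a \emph{core} $f_Q$ with load~$e_1$ and a \emph{depot} $f'_Q$ adjacent to~$f_Q$.
\item For each $X\in\mathcal{X}$, $v\in X$, and $i\in[m]$, there is a \emph{port} $w_{X,v,i}$. It has load $e_{\chi(X)}$ and is adjacent to $g_{v,i}$ and to~$f_{Q(X)}$.
\end{itemize}
There are no other edges. We say that the sites $g_{v,i}$, $s_{v,i}$, and $w_{X,v,i}$ \emph{belong to}~$v$. The \emph{island} of a block~$Q$ consists of $f_Q$ and its neighbors. We choose the load of the depot so that the total load of this island is
\begin{equation}\label{eq:island}
 t\cdot\one+m\sum_{X:\,Q(X)=Q}e_{\chi(X)}.
\end{equation}
Thus, each edge~$X$ causes an overflow of $m$~units of color~$\chi(X)$. The load of the depot is non-negative: the colors in the sum are distinct, the ports of~$X$ hold $m|X|\le t$ units, and the core holds one unit. Finally, let $T$ be the total number of units at all sites other than the hub. We choose the load of the hub so that the total load of~$G$ is $2T\cdot\one$. Then the hub holds at least $T$~units of each color.

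\begin{figure}[t]
\centering
\begin{tikzpicture}[site/.style={draw,rounded corners,inner sep=3pt,font=\small}]
\node[site] (o) at (0,0) {hub};
\node[site] (a) at (1.9,0.8) {anchor in $A(v)$};
\node[site] (s) at (1.9,-0.8) {store $s_{v,i}$};
\node[site] (g) at (3.9,0) {gate $g_{v,i}$};
\node[site] (w) at (6.2,0) {port $w_{X,v,i}$};
\node[site] (f) at (8.2,0) {core $f_Q$};
\node[site] (d) at (10,0) {depot $f'_Q$};
\draw[thick] (o)--(a) (a)--(g) (g)--(s) (s)--(o) (g)--(w) (w)--(f) (f)--(d);
\draw[dashed,rounded corners] (5.1,-0.6) rectangle (11,1.05);
\node[font=\small] at (8.05,0.72) {island of $Q=Q(X)$};
\end{tikzpicture}
\caption{The kinds of sites and their adjacencies. Color~$c$ occurs only at the hub, the stores, and the depots.}
\label{fig:sites}
\end{figure}

\paragraph{The metric space.}
Write $\pi_h=b_h/B$ with positive integers $b_1,\dots,b_c$ of sum~$B$, and let $N:=(4mTB^2)^{\lceil1/\varepsilon\rceil}$. Replace each unit of color~$h$ by $Nb_h$ points of color~$h$, located at the site of the unit. This gives $n=2TNB$ points, which is polynomial in the size of the formula. For distinct points $p$ and~$p'$ whose sites have distance $j\in\{0,1,\dots,\infty\}$ in~$G$, let
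\[
 d(p,p'):=\min\{3,\max\{1,j\}\}.
\]
This is a metric, because $d(p,p')=d(p',p'')=1$ implies $d(p,p'')\le2$. A set of units is $\pi$-balanced if its load is a multiple of~$\one$. The construction is now complete.

\begin{claim}\label{clm:yes}
If the formula is satisfiable, then (Y) holds.
\end{claim}

\noindent Let $T_1$ and~$T_2$ be hitting sets of $H_1$ and~$H_2$ with $|T_1|\le\theta|A|$ and $|T_2|\le|V|/m^2$. For each $X\in\mathcal{X}$, pick a vertex $v(X)\in X\cap T_2$. We form four kinds of clusters out of whole units.
\begin{enumerate}
\item For $v\in T_2$ and $i\in[m]$, the cluster of the gate $g_{v,i}$ gets the unit of this gate and the units of all ports $w_{X,v,i}$ with $v(X)=v$. These edges~$X$ all contain~$v$, so the units have distinct colors. One unit of each missing color is taken from the store~$s_{v,i}$. The load is~$\one$.
\item The cluster of a core gets everything that is left on its island. For each edge~$X$, exactly $m$~ports were emptied in step~1. By~\eqref{eq:island}, the load is $t\cdot\one$.
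\item Every gate $g_{v,i}$ with $v\notin T_2$ chooses an anchor in $A(v)\cap T_1$. The cluster of an anchor $a\in T_1$ gets the unit of~$a$ and the units of the gates that chose~$a$. If these are $j$~units of color~$1$, then it also gets $j$~units of each other color from the hub. The load is $j\cdot\one$. Altogether, fewer than $T$~units of each color are taken from the hub.
\item The cluster of the hub gets all remaining units. They lie at the hub, at stores, and at anchors. Its load is a multiple of~$\one$, since this holds for the total load and for all other clusters.
\end{enumerate}
Each cluster contains a point at the site after which it is named, and we make such a point its center. All its other points lie at this site or at adjacent sites, so the radius is~$1$. By~\eqref{eq:size}, the number of clusters is at most
\[
 m|T_2|+\lceil|V|/m\rceil+|T_1|+1\;\le\;3\theta|A|+2\;\le\;5\theta|A|,
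\]
and hence at most~$k$. This proves Claim~\ref{clm:yes}.

\medskip
From now on, suppose that the formula is unsatisfiable. Consider a fractional clustering of radius less than~$3$ with center set~$C$, where $|C|\le\rho k\le|A|/12$. A center can only serve points whose sites are within distance~$2$ of its own site in~$G$. Call a vertex $v\in V$ \emph{exposed} if
\begin{enumerate}
\item[(i)] some anchor in $A(v)$ holds a center, or
\item[(ii)] some site that belongs to~$v$ holds a center, or
\item[(iii)] the island of the block containing~$v$ holds at least $m$~centers.
\end{enumerate}

\begin{claim}\label{clm:edge}
Some edge $X\in\mathcal{X}$ contains no exposed vertex.
\end{claim}

\noindent The anchors that hold centers, together with one element of~$A(v)$ for each~$v$ that fails~(i), form a hitting set of~$H_1$. Hence, at least $\tau(H_1)-|C|$ vertices fail~(i). At most $|C|$~vertices satisfy~(ii). At most $|C|/m$ islands hold $m$ or more centers, so at most $|C|$~vertices satisfy~(iii). Since $\tau(H_1)>|A|/2$, the number of vertices that are not exposed is at least
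\[
 \tau(H_1)-3|C|\;>\;|A|/4\;\ge\;|V|/m^2,
\]
where the last step uses~\eqref{eq:size}. As $\tau(H_2)>(1-1/m^2)|V|$, the exposed vertices do not form a hitting set of~$H_2$. This proves Claim~\ref{clm:edge}.

\medskip
Fix such an edge~$X$, let $Q:=Q(X)$, and let $C_Q$ be the set of centers on the island of~$Q$. The block~$Q$ contains a vertex of~$X$, and this vertex is not exposed. Thus, $|C_Q|\le m-1$. For a center~$u$, let $\lambda_h(u):=x_u(P_h)/(Nb_h)$ be the amount of color~$h$ that it serves, measured in units.

\begin{claim}\label{clm:stuck}
Some center $u\in C_Q$ satisfies $\lambda_{\chi(X)}(u)-\lambda_c(u)\ge1/m$.
\end{claim}

\noindent We list the sites outside the island that are within distance~$2$ of a site of the island.
\begin{enumerate}
\item[(a)] For the depot, there are none.
\item[(b)] For the core, these are the gates adjacent to ports of the island.
\item[(c)] For a port $w_{X',v,i}$, they are among the gate $g_{v,i}$, the store $s_{v,i}$, the anchors in $A(v)$, and the other ports adjacent to~$g_{v,i}$.
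\end{enumerate}
By~\eqref{eq:island}, the island holds $t+m$ units of color~$\chi(X)$. They lie at the depot and at the ports $w_{X,v,i}$ with $v\in X$. None of these vertices~$v$ is exposed. By (a) and~(c), no center outside the island can serve any of these units. Therefore,
\[
 \sum_{u\in C_Q}\lambda_{\chi(X)}(u)\ge t+m.
\]
The island holds $t$~units of color~$c$. Among the sites listed in (a)--(c), only the store in~(c) holds this color, and it holds one unit of it. Hence, each center of~$C_Q$ reaches at most one unit of color~$c$ outside the island, and
\[
 \sum_{u\in C_Q}\lambda_c(u)\le t+|C_Q|\le t+m-1.
\]
Subtracting the two inequalities and averaging over~$C_Q$ proves Claim~\ref{clm:stuck}.

\medskip
It remains to derive~(N). Take $u$ from Claim~\ref{clm:stuck}, write $\lambda_h:=\lambda_h(u)$, and let $\bar\lambda:=\sum_h\pi_h\lambda_h$. Then $x_u(P)=NB\bar\lambda$, and so
\begin{equation}\label{eq:dev}
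 x_u(P_h)-\pi_h\,x_u(P)=Nb_h(\lambda_h-\bar\lambda)\qquad\text{for all }h\in[c].
\end{equation}
Let $h^+$ maximize and $h^-$ minimize~$\lambda_h$. Claim~\ref{clm:stuck} gives $h^+\ne c$ and $\lambda_{h^+}-\lambda_{h^-}\ge1/m$. Since all $\pi_h$ are at least $1/B$, both $\lambda_{h^+}-\bar\lambda$ and $\bar\lambda-\lambda_{h^-}$ are at least $1/(mB)$. Thus, \eqref{eq:dev} is at least $N/(mB)$ for~$h^+$ and at most $-N/(mB)$ for~$h^-$.

The island holds at most $c(t+m)$ units and hence has at most that many ports. By (a)--(c), the center~$u$ reaches at most $S:=2c(t+m)+c+D_1+D_2$ units, so $x_u(P)\le SNB$. Let $\gamma:=1/(2mSB^2)$, which depends only on $\rho$ and~$\pi$. Then $\gamma\,x_u(P)\le N/(2mB)$. Moreover, $n^\varepsilon>N^\varepsilon\ge4mTB^2$, which yields
\[
 n^{1-\varepsilon}<\frac{2TNB}{4mTB^2}=\frac{N}{2mB}.
\]
Together, $\gamma\,x_u(P)+n^{1-\varepsilon}<N/(mB)$. This gives both inequalities of~(N).
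\end{proof}

\subsection{Optimality of the known algorithms}

\begin{corollary}\label{cor:main}
Fix $\rho$, $c$, $\pi$, $\gamma$, and~$\varepsilon$ as in Theorem~\ref{thm:hard}. Fix bounds with $\beta\le\pi\le\alpha$ such that $\alpha_h\le\pi_h+\gamma$ for all $h\ne c$, or $\beta_h\ge\pi_h-\gamma$ for all~$h$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm for \FKC{} with these bounds always returns a clustering with at most $\rho k$ centers, radius less than $3\cdot\OPT$, and violation at most~$n^{1-\varepsilon}$.
\end{corollary}

\begin{proof}
In case~(Y), we have $\OPT\le1$. The algorithm therefore returns a clustering with at most $\rho k$ centers, radius less than~$3$, and violation at most $n^{1-\varepsilon}$. In case~(N), no such clustering exists. Checking the output distinguishes the two cases.
\end{proof}

\noindent Essentially fair clusterings have violation at most~$2$, and Bercea et al.~\cite{BGK19} compute in polynomial time an essentially fair clustering with at most $k$~centers and radius at most $3\cdot\OPT$. We arrive at the statement in the title.

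\begin{corollary}
Unless $\mathrm{P}=\mathrm{NP}$, the best factor achievable in polynomial time for essentially fair $k$-center is exactly~$3$. This holds for every fixed number $c\ge c_0(1)$ of colors.
\end{corollary}

\noindent The same applies to the factors of Ahmadian et al.~\cite{AEKM19} and B\"ohm et al.~\cite{BFLS20}.

\begin{corollary}
Fix an integer $\rho\ge1$ and $\varepsilon\in(0,1)$. Unless $\mathrm{P}=\mathrm{NP}$, neither of the following tasks can be solved in polynomial time.
\begin{enumerate}
\item For $\alpha$-capped $k$-center with a fixed rational $\alpha\in(0,1/c_0(\rho)]$, find a clustering with at most $\rho k$ centers, radius less than $3\cdot\OPT$, and violation at most~$n^{1-\varepsilon}$.
\item For a fixed number $c\ge c_0(\rho)$ of colors with all bounds equal to $1/c$, find at most $\rho k$ centers for which a fair clustering of radius less than $3\cdot\OPT$ exists.
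\end{enumerate}
\end{corollary}

\begin{proof}
For the first task, let $c:=\lceil1/\alpha\rceil$, let $\pi_h:=\alpha$ for $h\ne c$, and let $\pi_c:=1-(c-1)\alpha\in(0,\alpha]$. Apply Corollary~\ref{cor:main} with all upper bounds equal to~$\alpha$ and all lower bounds equal to~$0$.

For the second task, use Theorem~\ref{thm:hard} with $\pi=\one/c$. Test by linear programming whether the returned centers admit a fair fractional clustering of radius at most~$2$. They do in case~(Y), and they do not in case~(N).
\end{proof}

\section{Factor two with additional centers}\label{sec:more}
We now show that the dependence of~$c_0$ on~$\rho$ is unavoidable. In Section~\ref{sec:log}, we treat any number of colors. In Section~\ref{sec:two}, we sharpen the result for two colors in the ratio $1:1$.

\subsection{Arbitrarily many colors}\label{sec:log}
The algorithm exploits the two effects that our reduction had to suppress. A center within distance~$r$ of~$q$ can take over, at radius~$2r$, a whole cluster of radius~$r$ around~$q$. We use this once to reduce a fractional solution to $O(ck)$ clusters, and once more to collect these clusters. The first step is an iterative rounding argument~\cite{LRS11}, similar in spirit to those of Kao~\cite{Kao17} and Wong~\cite{Won17} for vertex cover with hard capacities.

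\begin{theorem}\label{thm:alg}
Given an instance of \FKC{} with $c$~colors, one can compute in polynomial time an essentially fair clustering with at most $(\ln c+4)k$ centers and radius at most $2\cdot\OPT$.
\end{theorem}

\begin{proof}
Let $B(q,r):=\{p\in P\mid d(p,q)\le r\}$. The standard relaxation for radius~$r$~\cite{BGK19} asks for numbers $y_q\ge0$ and fair vectors~$\hat x_q$ supported on $B(q,r)$, for all $q\in P$, such that
\[
 \sum_q y_q\le k,\qquad\sum_q\hat x_q(p)=1\ \text{ for all }p,\qquad\hat x_q(p)\le y_q\ \text{ for all }p,q.
\]
Let $r$ be the smallest distance for which this linear program is feasible, and fix a solution. Then $r\le\OPT$. Let $F:=\{q\mid y_q>0\}$, and let $a_q:=\hat x_q/y_q$ for $q\in F$. Each~$a_q$ is a fair vector in $[0,1]^P$ that is supported on $B(q,r)$.

For $C\subseteq P$, consider the following linear program $\mathrm{LP}(C)$. Its variables are numbers $z_q\ge0$ for $q\in F$ and non-negative vectors~$x_u$ supported on $B(u,2r)$ for $u\in C$:
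\begin{align*}
 \text{minimize }\sum_{q\in F}z_q\quad\text{subject to}\quad
 &\sum_{u\in C}x_u(p)+\sum_{q\in F}z_qa_q(p)=1&&\text{for all }p\in P,\\
 &x_u\text{ is fair}&&\text{for all }u\in C.
\end{align*}
We start with $C=\emptyset$, where $z=y$ is feasible and has value at most~$k$. Then we repeat the following round. Compute an optimal basic solution of $\mathrm{LP}(C)$. If every point~$p$ has $x_u(p)>0$ for some $u\in C$, then stop. Otherwise, pick a point~$p$ for which this fails and add it to~$C$.

In the latter case, let $F_p:=\{q\in F\mid a_q(p)>0\}$. We have $\sum_{q\in F_p}z_q\ge\sum_q z_qa_q(p)=1$. The vector $\sum_{q\in F_p}z_qa_q$ is fair and is supported on $B(p,2r)$. Adding it to~$x_p$ (which is zero for a new center) and setting $z_q:=0$ for all $q\in F_p$ gives a feasible solution of $\mathrm{LP}(C\cup\{p\})$. Hence, the optimum drops by at least~$1$. The process therefore stops after at most $k$~additions, with $|C|\le k$.

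Apart from non-negativity, $\mathrm{LP}(C)$ has $n+2c|C|$ constraints. Thus, at most that many variables are positive in the final basic solution. By the stopping condition, at least $n$ of them have the form $x_u(p)$. It follows that $F':=\{q\in F\mid z_q>0\}$ has size at most~$2ck$.

Next, we cover~$F'$ greedily by balls of radius~$r$. Every point~$p$ satisfies $\sum_{q\in B(p,r)}y_q\ge1$. Hence, $\sum_q y_q\,|B(q,r)\cap R|\ge|R|$ for every $R\subseteq P$, and some ball $B(q,r)$ contains at least $|R|/k$ points of~$R$. After $k\lceil\ln(2c)\rceil$ greedy steps, at most $k$~points of~$F'$ are uncovered, and we cover each of them by its own ball. Let $C'$ be the set of centers of all these balls.

For each $q\in F'$, add $z_qa_q$ to the vector~$x_u$ of some $u\in C'$ with $d(u,q)\le r$, starting from $x_u=0$ if $u\notin C$. The result is a fair fractional clustering of radius at most~$2r$. Its number of centers is at most
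\[
 |C|+|C'|\le k+k\lceil\ln(2c)\rceil+k\le(\ln c+4)k.
\]
Lemma~\ref{lem:round} turns it into an essentially fair clustering.
\end{proof}

\subsection{Two colors}\label{sec:two}

\begin{corollary}\label{cor:two}
For two colors with all bounds equal to $1/2$, one can compute in polynomial time a fair clustering with at most $2k$~centers and radius at most $2\cdot\OPT$.
\end{corollary}

\begin{proof}
Here, the fairness of~$x_u$ is expressed by the single equation $x_u(P_1)=x_u(P_2)$. Thus, $\mathrm{LP}(C)$ has only $n+|C|$ constraints, and the proof of Theorem~\ref{thm:alg} gives $|F'|\le k$. Taking $C':=F'$, we obtain a fair fractional clustering with at most $2k$~centers and radius at most~$2r$.

View it as a flow in which each point of~$P_1$ sends one unit to nodes representing the centers within distance~$2r$, and each point of~$P_2$ receives one unit from such nodes. Fairness is flow conservation at these nodes. An integer flow with the same supplies and demands is a fair clustering.
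\end{proof}

\section{Conclusion}
We determined the approximation threshold of essentially fair $k$-center: it is~$3$, as opposed to~$2$ without colors. Neither a polynomially large additive violation nor a constant multiple of the number of centers removes this difference, as long as the constant does not depend on the number of colors.

Several questions remain. Our constant $c_0(1)$ is very large. What is the smallest number of colors for which factor~$3$ is optimal? For two colors in the ratio $1:1$, Corollary~\ref{cor:two} shows that a hardness proof could not tolerate $2k$~centers, and a $2$-approximation with $k$~centers is conceivable. For exact preservation of arbitrary proportions, the threshold now lies between~$3$ and the factor~$5$ of Bercea et al.~\cite{BGK19}. Finally, the multiple of~$k$ that is needed for factor~$2$ tends to infinity with~$c$ (unless $\mathrm{P}=\mathrm{NP}$) and is $O(\log c)$. We do not know its true order of growth.

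\end{document}
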